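# Counting the subgroups in an interval as one counts subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palcoux and Spiga recently proved a sharp upper bound for the number of subgroups between two finite groups $H\le G$, in terms of the index $[G:H]$. We give a shorter, self-contained proof. Its group-theoretic part is a single weighted count, modelled on the textbook count of the subspaces of $\mathbb F_p^d$. The count gives a stronger inequality, which is an equality for elementary abelian groups, so it also yields the sharpness statement.

## 1. The theorem and its history

Let $H\le G$ be finite groups with $n=[G:H]>1$, and write
$$\operatorname{Sub}(G,H)=\{K: H\le K\le G\}.$$
Let $p$ be the least prime divisor of $n$, and put $L=\log_p n$. Define
$$
\gamma_r=\prod_{j=1}^{r}(1-p^{-j}),\qquad
C=\prod_{j\ge1}(1-p^{-j})^{-1},\qquad
c(p)=C\sum_{z\in\mathbb Z}p^{-z^2}.
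$$
Empty products equal $1$. The sequence $1/\gamma_r$ increases strictly to $C<\infty$. Finally, put
$$
S_p(n)=\sum_{r=0}^{\lfloor L\rfloor}\ \prod_{i=0}^{r-1}\frac{n-p^i}{p^r-p^i},
\qquad
U_p(n)=\sum_{r=0}^{\lfloor L\rfloor}\frac{p^{r(L-r)}}{\gamma_r}.
$$

**Theorem.** *With this notation:*

**(a)** $|\operatorname{Sub}(G,H)|\le S_p(n)$, *with equality if $H=1$ and $G$ is an elementary abelian $p$-group.*

**(b)** $S_p(n)<U_p(n)<c(p)\,n^{\frac14\log_p n}$.

**(c)** *For $G_a=(\mathbb Z/p\mathbb Z)^{2a}$,*
$$
\frac{|\operatorname{Sub}(G_a,1)|}{|G_a|^{\frac14\log_p|G_a|}}\longrightarrow c(p)\qquad(a\to\infty).
$$
*Hence neither the exponent $1/4$ nor the constant $c(p)$ can be lowered.*

This contains the whole of the main theorem of Palcoux and Spiga [PS, Theorem 1.1], which consists of (c) and the inequalities
$$|\operatorname{Sub}(G,H)|\le U_p(n)<c(p)\,n^{\frac14\log_p n}.$$

**Previous results.** For $H=1$, Borovik, Pyber and Shalev [BPS] proved the bound $n^{(1/4+o(1))\log_2 n}$. Spiga [S] proved the explicit bound $7.3722\,n^{\frac14\log_2n+1.5315}$, and Fusari and Spiga [FS] obtained the sharp bound $c(2)\,n^{\frac14\log_2 n}$. For arbitrary $H$, Guerra, Mastrogiacomo and Spiga [GMS] proved the bound $7.3722\,n^{\frac14\log_2n+1.8919}$. The sharp bound for arbitrary $H$ is due to [PS], and theirs is the only earlier proof of it that I know.

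**What is new.** The contribution of this note is the proof of (a) in Section 2, which replaces the entire group-theoretic and combinatorial argument of [PS]. Inequality (a) itself appears to be new when $n$ is not a prime power. For prime powers it was known through the theory of $p$-groups and a Sylow reduction; see [GMS, Proposition 2.1] and [PS, Remark 4.3].

Parts (b) and (c) are short calculations. They follow [PS], except that a standard autocorrelation argument takes the place of Poisson summation. No result from the cited papers is used in the proofs.

## 2. Proof of (a)

Put $h=|H|$. Call a sequence $(x_1,\dots,x_r)$ of elements of $G$, with $r\ge0$, *escaping* if the subgroups $K_i=\langle H,x_1,\dots,x_i\rangle$ satisfy
$$H=K_0<K_1<\dots<K_r .$$
Each index $[K_{i+1}:K_i]$ divides $n$ and exceeds $1$, so it is at least $p$. Hence $r\le L$ and, for $0\le i<r$,
$$
|G|-|K_i|\le h(n-p^i),\qquad
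|K_r|-|K_i|\ge (p^{r-i}-1)\,|K_i|\ge h(p^r-p^i).
\tag{1}
$$
Give the sequence the weight
$$
w(x_1,\dots,x_r)=\prod_{i=0}^{r-1}\frac1{|K_r|-|K_i|}.
$$

Fix $K\in\operatorname{Sub}(G,H)$. Starting from $H$, repeatedly adjoin a uniformly random element of $K$ outside the subgroup generated so far, and stop on reaching $K$. The possible outcomes are exactly the escaping sequences, of any length, whose last subgroup is $K$. The probability of each outcome is its weight, so these weights sum to $1$. Summing over $K$ shows that

> *the total weight of all escaping sequences is $|\operatorname{Sub}(G,H)|$.*

Since $x_{i+1}$ must lie in $G\setminus K_i$, the first estimate in (1) shows that there are at most $\prod_{i<r}h(n-p^i)$ escaping sequences of length $r$. By the second, each has weight at most $1/\prod_{i<r}h(p^r-p^i)$. Therefore
$$
|\operatorname{Sub}(G,H)|\le\sum_{r=0}^{\lfloor L\rfloor}\ \prod_{i=0}^{r-1}\frac{n-p^i}{p^r-p^i}=S_p(n).
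$$

If $H=1$ and $G$ is an elementary abelian $p$-group, then every index $[K_{i+1}:K_i]$ equals $p$, and all these estimates are equalities. ∎

## 3. Proofs of (b) and (c)

**Proof of (b).** We have
$$\prod_{i<r}(p^r-p^i)=p^{r^2}\gamma_r
\qquad\text{and}\qquad
\prod_{i<r}(n-p^i)\le p^{rL}.$$
The inequality is strict for $r=1$, and $L\ge1$, so $S_p(n)<U_p(n)$.

Put $\theta(x)=\sum_{z\in\mathbb Z}p^{-(z-x)^2}$, so that $c(p)=C\,\theta(0)$. Since $1/\gamma_r<C$ and $r(L-r)=L^2/4-(r-L/2)^2$,
$$
U_p(n)<C\,\theta(L/2)\,p^{L^2/4}=C\,\theta(L/2)\,n^{\frac14\log_pn}.
$$

It remains to prove the classical inequality $\theta(x)\le\theta(0)$. Let $g(t)=p^{-2t^2}$ and $\kappa=\int_{\mathbb R}g(t)^2\,dt$. The identity $2t^2+2(t+y)^2=y^2+4(t+y/2)^2$ gives
$$\int_{\mathbb R}g(t)g(t+y)\,dt=\kappa\,p^{-y^2}.$$
Take $y=z-x$ and sum these positive terms over $z\in\mathbb Z$. In terms of the $1$-periodic function $F(t)=\sum_{z\in\mathbb Z}g(t+z)$, we get
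$$
\kappa\,\theta(x)=\int_{\mathbb R}g(t)F(t-x)\,dt=\int_0^1F(t)F(t-x)\,dt .
$$
By Cauchy–Schwarz and periodicity, the last integral is at most $\int_0^1F(t)^2\,dt=\kappa\,\theta(0)$. ∎

**Proof of (c).** Here $n=p^{2a}$, so $n^{\frac14\log_pn}=p^{a^2}$ and $\prod_{i<r}(n-p^i)=p^{2ar}\gamma_{2a}/\gamma_{2a-r}$. Writing $r=a+z$, the equality case of (a) becomes
$$
\frac{|\operatorname{Sub}(G_a,1)|}{p^{a^2}}
=\sum_{z=-a}^{a}p^{-z^2}\,\frac{\gamma_{2a}}{\gamma_{a-z}\,\gamma_{a+z}} .
$$
For fixed $z$, the summand tends to $Cp^{-z^2}$ as $a\to\infty$. All terms are positive, so the lower limit of the sum is at least $C\sum_{|z|\le Z}p^{-z^2}$ for every $Z$, and hence at least $c(p)$. By (b), the sum is always less than $c(p)$. So it converges to $c(p)$. ∎

This completes the proof of the theorem.

## 4. Remarks

Nothing in this section is needed for the proof above.

**Comparison with the earlier proof.** To reach the bound $U_p(n)$, Palcoux and Spiga take the following steps.

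1. They divide the interval into bands $\mathcal B_r=\{K:p^r\le[K:H]<p^{r+1}\}$.
2. They prove by induction a lower bound for the number of leaves of a rooted tree (Lemma 2.2).
3. For each $K\in\mathcal B_r$, they build a tree of coset tuples padded to depth $r$. They show that every leaf generates $K$, and estimate the degree product along each path (Proposition 2.3).
4. They pack the resulting sets of tuples into $(G/H)^r$ to obtain a moment inequality (Theorem 1.3).
5. They deduce a bound for each band (Corollary 3.1) and sum over the bands.

Section 2 shares with [PS] the escaping sequences and the observation that each step has index at least $p$. It needs no bands, padding, tree lemma, lower bound on the number of generating tuples, or moment inequality.

The reason is that we never assign a single length $r$ to a subgroup. Each subgroup spreads one unit of weight over whichever lengths occur. For example, with $H=1$, a cyclic group of order $6$ puts weight $2/5$ on length $1$ and weight $3/5$ on length $2$. The sequences are then sorted by their own length, which is all that (1) requires.

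In a vector space, escaping sequences are linearly independent sequences. The weight of such a sequence is the reciprocal of the number of ordered bases of its span. Section 2 then becomes the usual derivation of the Gaussian binomial coefficient. Weighting a path by the reciprocal of the product of its numbers of choices is also a classical device; see, for instance, Knuth [K].

**The universal bound.** The proofs of the upper bounds use only that $[B:A]\ge p$ whenever $H\le A<B\le G$. This always holds with $2$ in place of $p$. Thus, for every $n>1$,
$$|\operatorname{Sub}(G,H)|\le S_2(n)<c(2)\,n^{\frac14\log_2n}.$$
This gives the universal bound of [PS, Corollary 1.2] and, for $H=1$, the theorem of [FS].

**The moment inequality.** The same weights also recover [PS, Theorem 1.3], in the manner of Lubell's proof of Sperner's theorem [L]. Run the random process of Section 2 with target $G$. Let $K\in\mathcal B_r$, and let $\mathbf x=(x_1,\dots,x_s)$ be an escaping sequence with $K_s=K$. Then $s\le r$, and the process begins with $\mathbf x$ with probability at least
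$$
|G|^{-s}
=w(\mathbf x)\,[G:K]^{-s}\prod_{i<s}\Bigl(1-\frac1{[K:K_i]}\Bigr)
\ge w(\mathbf x)\,[G:K]^{-r}\,\gamma_r .
$$
These events are disjoint and the weights sum to $1$, so the random chain passes through $K$ with probability at least $\gamma_r[G:K]^{-r}$. A chain contains at most one member of $\mathcal B_r$, since each step has index at least $p$. The probabilities therefore sum to at most $1$ over $K\in\mathcal B_r$, and multiplying by $n^r$ gives
$$\gamma_r\sum_{K\in\mathcal B_r}[K:H]^r\le n^r .$$

## References

[BPS] A. V. Borovik, L. Pyber and A. Shalev, *Maximal subgroups in finite and profinite groups*, Trans. Amer. Math. Soc. **348** (1996), 3745–3761.

[FS] M. Fusari and P. Spiga, *On the maximum number of subgroups of a finite group*, J. Algebra **635** (2023), 486–526.

[GMS] L. Guerra, F. Mastrogiacomo and P. Spiga, *Counting subgroups of a finite group containing a prescribed subgroup*, J. Pure Appl. Algebra **229** (2025), Article 108038.

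[K] D. E. Knuth, *Estimating the efficiency of backtrack programs*, Math. Comp. **29** (1975), 121–136.

[L] D. Lubell, *A short proof of Sperner's lemma*, J. Combin. Theory **1** (1966), 299.

[PS] S. Palcoux and P. Spiga, *Sharp bounds for intervals in finite subgroup lattices*, arXiv:2609.10343 (2026).

[S] P. Spiga, *An explicit upper bound on the number of subgroups of a finite group*, J. Pure Appl. Algebra **227** (2023), Article 107312.
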